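# Stochastic affine Sobolev inequalities for projections of every dimension: equality, sharp stability, and failure of stochastic dominance

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $n\ge2$, $1\le k\le n-1$, and $B$ is the Euclidean unit ball. Spheres and Grassmannians carry their invariant probability measures.

### The random functions

Let $f\ge0$ be integrable on $\mathbb R^n$ with $\int f>0$. Sample $(X_i,Z_i)$, $1\le i\le N$, independently and uniformly from $\{(x,z):0<z<f(x)\}$, and let $X=[X_1\cdots X_N]$.

A *template* is a family of compactly supported, upper semicontinuous, quasi-concave functions $g_z:\mathbb R^N\to[0,\infty)$, depending measurably on $z\in(0,\infty)^N$. It defines a random function $\Phi$ by
$$\{\Phi\ge t\}=X\{g_Z\ge t\},\qquad t>0 .$$
We write $\Phi^*$ for the same construction applied to the symmetric decreasing rearrangement $f^*$.

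The *hull model* with parameter $p\in\mathbb R$ has $g_z(w)=(\sum w_iz_i^p)^{1/p}$ on $\Delta=\operatorname{conv}\{e_1,\dots,e_N\}$, with the geometric mean when $p=0$. Then $\Phi$ is the least $p$-concave function with $\Phi(X_i)\ge Z_i$, the model of Pivovarov and Rebollo Bueno [PR]. For $p=\infty$ we take $g_z=1_\Delta$, which gives the random polytope. Replacing $\Delta$ by other convex sets gives the $M$-sum models of [MS1].

For $E\in G_{n,k}$ and a function $G$ on $(0,\infty)$, with $G(\infty)$ understood as a limit, put
$$V_E(\Phi)=\int_0^\infty|P_E\{\Phi\ge t\}|\,dt,\qquad A_{k,G}(\Phi)=\int_{G_{n,k}}G\big(V_E(\Phi)^{-n}\big)\,dE .$$
There are three basic examples.

* For $G(t)=t$ we write $A_k$. Up to a constant, $A_k(1_K)^{-1/n}$ is Lutwak's affine quermassintegral.
* For $G(t)=-t^{-1/n}$, Kubota's formula gives a negative multiple of the functional quermassintegral $W_{n-k}(\Phi)$.
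* The polar projection body $\Pi^\circ\Phi$ has gauge $V_{\theta^\perp}(\Phi)$ on the sphere. If $\nu$ has a radial density, then $\nu(\Pi^\circ\Phi)=A_{n-1,G}(\Phi)$ with $G(t)=\nu(t^{1/n}B)$. This $G$ is concave exactly when the density is radially nonincreasing.

### Previous results

For $p$-concave $f$ and rotation invariant convex measures $\nu$, Marín Sola [MS1] proved
$$\mathbb EW_{n-k}(\Phi)\ge\mathbb EW_{n-k}(\Phi^*),\qquad \mathbb E\nu(\Pi^\circ\Phi)\le\mathbb E\nu(\Pi^\circ\Phi^*).\tag{1}$$
For polytopes, the first inequality is due to Pfiefer and to Hartzoulaki and Paouris [HP], following Groemer [G]. For random convex sets, the second is due to Paouris, Pivovarov and Tatarko [PPT], who allow all radially decreasing densities and mixed projection bodies. It is extended to higher-order projection bodies in [MS2].

For sets and $k=1$, stochastic dominance is known [CFPP]. For general $k$, Milman and Yehudayoff [MY] proved the deterministic inequality $A_k(1_K)\le A_k(1_{K^*})$. For the volume functional, equality cases appear in [G], and Banach–Mazur stability for random simplices in [AB].

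I know of no stochastic form of the Milman–Yehudayoff inequality for $2\le k\le n-2$, even for polytopes. Nor do I know of equality cases or remainder terms for the functional inequalities (1).

### New results

**Theorem 1.** For every $f$, every template, all $k_1,\dots,k_l\in\{1,\dots,n-1\}$ and all nonnegative nondecreasing concave $G_1,\dots,G_l$,
$$\mathbb E\prod_{j=1}^lA_{k_j,G_j}(\Phi)\le\mathbb E\prod_{j=1}^lA_{k_j,G_j}(\Phi^*).\tag{2}$$
For $l=1$, nonnegativity may be dropped whenever both sides are defined as integrals against $d\mathbb P\,dE$.

This contains both inequalities (1). It gives the stochastic Milman–Yehudayoff inequality for every $k$, for all positive integer moments, and hence for $\mathbb E\exp(\lambda A_{k,G})$ with $G\ge0$ and $\lambda>0$.

**Theorem 2 (equality).** Consider a hull model with $N\ge n+1$, and suppose both sides of (2) are finite.

(a) If every $G_j(t)=t$, equality holds if and only if $f=f^*\circ T$ a.e. for a volume-preserving affine map $T$.

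(b) If every $G_j$ is nonconstant and at least one is strictly concave, equality holds if and only if $f$ is a.e. a translate of $f^*$.

**Theorem 3 (sharp stability).** Consider a hull model with $p\in[0,\infty]$ and $N\ge n+1$. There is $c=c(n,N)>0$ such that every log-concave $f$, normalized by $\int f=\sup f=1$, satisfies
$$\mathbb EA_k(\Phi)+c\inf_T\|f-f^*\circ T\|_1^2\le\mathbb EA_k(\Phi^*),\tag{3}$$
$$\mathbb EW_{n-k}(\Phi)\ge\mathbb EW_{n-k}(\Phi^*)+c\inf_{x\in\mathbb R^n}\|f-f^*(\cdot-x)\|_1^2.\tag{4}$$
Here $T$ ranges over volume-preserving affine maps. For $N\ge N_0(n)$ all terms are finite, and in neither inequality can the exponent $2$ be lowered.

The case $k=n-1$ of (3) is the stochastic Zhang inequality of [MS1], for Lebesgue measure, with a remainder of optimal order. For $f=1_K$ and $p=\infty$ it sharpens the empirical Petty inequality for random polytopes.

**Theorem 4 (limits of Theorem 1).**

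(a) Let $G$ be continuous with $0\le G(t)\le C(1+t^q)$ for some $C,q>0$. Suppose (2) holds for the single factor $A_{k,G}$, for random polytopes in all ellipsoids and all $N$. Then $G$ is concave and nondecreasing.

(b) The stochastic dominance
$$\mathbb P(|\Pi^\circ\Phi|>t)\le\mathbb P(|\Pi^\circ\Phi^*|>t)\quad\text{for all }t\tag{5}$$
holds for all $f$ and all templates if and only if $n=2$.

(c) For all sufficiently large $n$, (5) fails even for random sets $X\mathcal C$, where $\mathcal C$ is a polytope and the $X_i$ are uniform in a convex body.

Thus the empirical Petty inequality of [PPT] cannot be upgraded to stochastic dominance. I do not decide (5) for the hull model itself, and the constant in Theorem 3 is not claimed to be uniform in $N$.

### Tools

* **(RS)** [RS] For compact convex $\mathcal C\subset\mathbb R^N$, the volume $|W\mathcal C|$ is a convex function of each row of the $k\times N$ matrix $W$.
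* **(BBL)** [BL] If $M$ is positive and convex on $\mathbb R^N\times\mathbb R^{n-k}$, then $s\mapsto(\int M(s,v)^{-n}dv)^{-1/k}$ is convex.
* **(R)** [Ch, PP] Let $S\in\mathbb R^N$ have independent coordinates with densities, and let $S^*$ have independent coordinates with the rearranged densities. Then $\mathbb P(S\in L)\le\mathbb P(S^*\in L)$ for every origin-symmetric convex $L$.
* **(St)** [V] Some sequence of iterated Steiner symmetrals of $f$ converges to $f^*$ in $L^1$.

The decomposition in Section 2 is a form of the Projection Rolodex of [MY]. Combining it with (R) follows [PPT] and [MS1], where $k=n-1$. Handling products through mixtures of indicators of symmetric convex sets is an idea of Kanter [K].

## 2. Proof of Theorem 1

Fix $u\in S^{n-1}$ and write $X_i=y_i+S_iu$ with $y_i\in u^\perp$. Put
$$I(y,z)=\{s:f(y+su)>z\},\qquad\ell(y,z)=|I(y,z)| .$$
The pairs $(y_i,Z_i)$ have density $\ell/\int f$. Condition on $Y=[y_1\cdots y_N]$ and $Z=z$. Then the $S_i$ are independent and uniform on $I(y_i,z_i)$. Replacing $f$ by its Steiner symmetral $f^u$ preserves the law of $(Y,Z)$ and replaces $S$ by $S^*$, which is uniform on the centred box $Q$ with sides $\ell(y_i,z_i)$.

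Let $\Phi_s$ be the function built from $Y+us^T$ and $z$. For a $(k-1)$-dimensional subspace $F\subset u^\perp$, let $F'=u^\perp\cap F^\perp$, and let the rows of $U_F$ be an orthonormal basis of $F$. Define
$$\varphi(W)=\int_0^\infty|W\{g_z\ge t\}|\,dt,\qquad q_F(s)=\varphi\begin{pmatrix}U_FY\\ s^T\end{pmatrix}.$$
By (RS), $q_F$ is a seminorm on $\mathbb R^N$.

Write $[v]=\sqrt{1+|v|^2}$. Almost every $E\in G_{n,k}$ is uniquely of the form $F\oplus\mathbb R(u+v)$ with $v\in F'$, and then
$$V_E(\Phi_s)=\frac{q_F(s+Y^Tv)}{[v]},\qquad dE=\gamma\,[v]^{-n}\,dv\,dF,\tag{6}$$
where $\gamma=\gamma(n,k)>0$. The first identity follows by taking $(u+v)/[v]$ as the last basis vector of $E$. For the second, invariance under $O(u^\perp)$ reduces the claim to finding the law of $|v|$. The variable $[v]^{-2}=|P_Eu|^2$ has law $\mathrm{Beta}(k/2,(n-k)/2)$. So $|v|$ has density proportional to $t^{n-k-1}(1+t^2)^{-n/2}$, as required.

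For $r\in(0,\infty]$ define
$$\kappa_{F,r}(s)=\Big(\gamma\int_{F'}\max\{q_F(s+Y^Tv),\,r^{-1/n}[v]\}^{-n}\,dv\Big)^{-1/k}.$$
For finite $r$ this function is finite and even, and it is convex by (BBL). It is continuous in $r$ and decreases to $\kappa_F:=\kappa_{F,\infty}$. Scaling $v$ shows that $\kappa_F$ is a seminorm.

A nonnegative nondecreasing concave $G$ can be written as
$$G(t)=G(0+)+\int_{(0,\infty]}\min(t,r)\,\mu(dr),\qquad\mu=-G''+G'(\infty)\delta_\infty .$$
The exponent in the density (6) matches the exponent in the definition of $A_{k,G}$. Hence
$$A_{k,G}(\Phi_s)=G(0+)+\iint\kappa_{F,r}(s)^{-k}\,dF\,\mu(dr).\tag{7}$$

Multiply $l$ such formulas, and use
$$\prod_j\kappa_j(s)^{-k_j}=\int 1\{\kappa_j(s)\le a_j\ \forall j\}\prod_jk_ja_j^{-k_j-1}\,da.\tag{8}$$
The product in (2), as a function of $s$, is thus a positive mixture of indicators of symmetric convex sets. Let $\mathcal J(f)$ be the left side of (2). By (R), $\mathcal J(f)\le\mathcal J(f^u)$.

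If the $G_j$ are bounded, $\mathcal J$ is continuous in $L^1$, so (St) gives (2). In general, apply this to $\min(G_j,M)$ and let $M\uparrow\infty$. Since $(f^u)^*=f^*$, we have proved
$$\mathcal J(f)\le\mathcal J(f^u)\le\mathcal J(f^*)\quad\text{for every }u.\tag{9}$$

For $l=1$ and $G$ of either sign, use
$$G(t)-G(1)=\int(\min(t,r)-\min(1,r))\,\mu(dr).$$
The integrand has the sign of $t-1$. So Fubini's theorem applies, and we may integrate the inequalities for $\min(t,r)$. ∎

We also record that $\kappa_F(s+Y^Tb)=\kappa_F(s)$ for $b\in u^\perp$. For $b\in F$ this is a row operation, and for $b\in F'$ it is a translation of $v$. Shears generate $SL_n$, so $A_k$ is invariant under volume-preserving affine maps. For bodies this is Grinberg's theorem.

## 3. Proof of Theorem 2

Sufficiency follows from the invariance just noted and from translation invariance.

Suppose equality holds. In (b), let $G_1$ be strictly concave, so that its measure $\mu$ has full support. Take $k=k_1$ and fix $u$.

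By (9), equality holds in (R) for almost every set in the mixture (8). Distribution functions that agree almost everywhere coincide. Hence, for almost every $(Y,z,F)$,
$$\kappa_{F,r}(S)\ \text{ and }\ \kappa_{F,r}(S^*)\ \text{ have the same law}\tag{10}$$
for $\mu$-almost every $r$. For signed $G$, apply the same reasoning to $\min(t,r)$ for $\mu$-almost every finite $r$. In (a) we obtain (10) for $r=\infty$. In (b), continuity gives it for every $r\in(0,\infty]$.

**The kernels.** Almost surely, any $n$ of the $y_i$ are affinely independent. With $\mathbf1=(1,\dots,1)$, put
$$\mathcal V=\mathbb R\mathbf1+Y^T(u^\perp),\qquad\mathcal V_F=\mathbb R\mathbf1+Y^TF .$$
In a hull model, $\varphi(W)=0$ exactly when the columns of $W$ lie in an affine hyperplane. Thus $\ker q_F=\mathcal V_F$.

The seminorm $\kappa_F$ vanishes on $\mathcal V$. If $s\notin\mathcal V$, then $(t,v)\mapsto q_F(ts+Y^Tv)$ is a norm on $\mathbb R\times F'$, so the integral defining $\kappa_F(s)$ is finite. Therefore $\ker\kappa_F=\mathcal V$. Since $N-1\ge n$, we have $\kappa_F(e_i)>0$ for every $i$.

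**The fibres are intervals.** Use the monotone coupling $S_i=\psi_i(S_i^*)$. The function $\psi_i(t)-t$ is nondecreasing, because $S_i$ and $S_i^*$ are uniform on sets of equal measure. So the odd function $\tilde\psi_i(t)=(\psi_i(t)-\psi_i(-t))/2$ satisfies $|\tilde\psi_i(t)|\ge|t|$.

Let $\bar\kappa$ be the average of $\kappa_F$ over all sign changes of the coordinates. It is nondecreasing in each $|s_i|$. By convexity and symmetry,
$$\mathbb E\kappa_F(S)\ge\mathbb E\kappa_F(\tilde\psi(S^*))=\mathbb E\bar\kappa(\tilde\psi(S^*))\ge\mathbb E\bar\kappa(S^*)=\mathbb E\kappa_F(S^*).$$
By (10), equality holds throughout. For almost every $s\in Q$, therefore,
$$|\tilde\psi_i(s_i)|\,\kappa_F(e_i)\le\bar\kappa(\tilde\psi(s))=\bar\kappa(s).$$
Letting the other coordinates tend to $0$ gives $\tilde\psi_i(t)=t$ almost everywhere. Thus $\psi_i(t)-t$ is constant. So each $I(y_i,z_i)$ is, up to a null set, an interval with some midpoint $m_i=m(y_i,z_i)$, and $S=S^*+m$.

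**The midpoints are coplanar.** Whenever (10) holds, the continuous nonnegative function
$$\kappa_{F,r}(s+m)+\kappa_{F,r}(s-m)-2\kappa_{F,r}(s)$$
has mean zero on $Q$. Evaluating at $s=0$ gives $\kappa_{F,r}(m)=\kappa_{F,r}(0)$. For $r=\infty$ this says that $m=b_0\mathbf1+Y^Tb$ for some $b_0\in\mathbb R$ and $b\in u^\perp$.

In case (b), we claim that $b=0$. Put $b'=P_{F'}b$, and let $\|v\|=q_F(Y^Tv)$, a norm on $F'$. Then
$$\kappa_{F,r}(m)^{-k}=\gamma n\int_0^\infty\big|\{v:\|v+b'\|\le\lambda,\ r^{-1/n}[v]\le\lambda\}\big|\,\lambda^{-n-1}d\lambda .$$
By Brunn–Minkowski, each of these volumes is at most its value for $b'=0$. If $0<r^{-1/n}<\|b'\|$, the set is empty for $\lambda$ slightly above $r^{-1/n}$, whereas for $b'=0$ it has positive volume. Hence $b'=0$. So $b\in F$ for almost every $F$, and $b=0$ because $\dim F<n-1$.

The first $n$ pairs $(y_i,z_i)$ determine $(b_0,b)$. By Fubini's theorem, $m(y,z)$ therefore agrees almost everywhere with a single affine function of $y$. Thus, on almost every line parallel to $u$, $f$ is symmetric decreasing about the point where the line meets a hyperplane $H_u$. In case (b), $H_u$ is orthogonal to $u$.

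**Conclusion.** Let $\sigma_u$ be the affine reflection in $H_u$ along $u$. It preserves $f$. The function
$$h(x)=\int\sqrt{f(x+w)f(x-w)}\,dw$$
is continuous, is not identically zero, and vanishes at infinity. So $O=\{h>\frac12\max h\}$ is a nonempty bounded open set invariant under every $\sigma_u$.

Translate so that $O$ has centroid $0$. Then every $H_u$ contains $0$. In case (a), also apply a volume-preserving linear map that makes the covariance of $O$ scalar. The property of $f$ obtained above is affine invariant, and the reflections must now be orthogonal.

In both cases $H_u=u^\perp$, so $f=f^u$ for every $u$. By (St), $f=f^*$. ∎

## 4. Proof of the stability estimates

For a convex body $K$, let $\ell_u(y)$ and $m_u(y)$ be the length and midpoint of $\{s:y+su\in K\}$. Put
$$D(K)=\int_{S^{n-1}}\int_{u^\perp}\ell_um_u^2\,dy\,du .$$

**Lemma 5.** $|K\triangle K^*|^2\le C_n|K|^{1-2/n}D(K)$.

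*Proof.* By scaling, assume $K^*=B$. It suffices to treat small $D=D(K)$. We have
$$D=\frac1n\int_K|x|^2dx-\frac1{12}\iint\ell_u^3 .$$
The classical chord formulas $\iint\ell_u=|K|$ and $\iint\ell_u^{n+1}=c_n|K|^2$ (see [SW]), with Hölder's inequality, bound the last term. So $D\le1$ implies $\int_K|x|^2\le C$. This gives $K\subset C'B$: if $x_0\in K$ has maximal norm, then $|x|\ge|x_0|/2$ on $\frac34x_0+\frac14K\subset K$.

The functional $D$ is continuous on convex bodies and vanishes only on centred balls. By Blaschke selection, we may therefore assume $\frac12B\subset K\subset2B$.

For $|y|\le1/4$ we have $\ell_u(y)\ge1/2$. Also, a chord and its image under the reflection $R_u$ in $u^\perp$ differ by measure at most $4|m_u|$. By Cauchy–Schwarz,
$$\int_{S^{n-1}}\int_{|P_{u^\perp}x|\le1/4}|1_K(x)-1_K(R_ux)|\,dx\,du\le C\sqrt D .$$
Let $\eta$ be the $n$-th power of the radial function of $K$. Polar coordinates give
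$$\iint_{|P_{u^\perp}\theta|\le1/8}|\eta(\theta)-\eta(R_u\theta)|\,du\,d\theta\le C\sqrt D .$$
The map $u\mapsto R_u\theta$ is a local diffeomorphism at $u=\theta$, where its value is $-\theta$. Hence
$$\iint_{|\theta+\theta'|<c}|\eta(\theta)-\eta(\theta')|\,d\theta\,d\theta'\le C\sqrt D .$$

Consider the random walk that jumps from $\theta$ to a uniform point of the cap $\{|\theta+\theta'|<c\}$. It preserves the uniform measure. After a number of steps depending only on $n$, its transition density is bounded below. The triangle inequality along this walk removes the restriction $|\theta+\theta'|<c$. Finally $\int\eta=1$, so
$$|K\triangle B|=|B|\int|\eta-1|\le|B|\iint|\eta(\theta)-\eta(\theta')|\le C\sqrt D.\qquad∎$$

We prove (3) and (4) together. Constants depend only on $n$ and $N$. Let $\delta\ge0$ be the difference between the two expectations. In (3) we may assume that the right side is finite. In (4) both sides are finite.

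**Step 1: normalization.** An isotropic log-concave density satisfies
$$c\,1_{cB}\le f\le Ce^{-c|x|}\tag{11}$$
with dimensional constants (see, e.g., [KS]). Since $\int f=\sup f=1$, the same bounds hold if $f$ has mean zero and scalar covariance. For (3), we arrange this by a volume-preserving affine map.

For (4), translate $f$ to have mean zero. Write $f=f_0\circ T^{-1}$, where $T\in SL_n$ and $f_0$ has scalar covariance. By (11) for $f_0$, with probability at least $c$ we have $\Phi\ge c1_{cTB}$. Therefore $\mathbb EW_{n-k}(\Phi)\ge cW_{n-k}(TB)$.

The last quantity is at least a constant times the product of the $k$ largest singular values of $T$, which tends to infinity with $\|T\|$. On the other hand,
$$\mathbb EW_{n-k}(\Phi^*)\le C\,\mathbb E\max_i|X_i^*|^k\le C .$$
So (4) is trivial unless $\|T\|\le C$, and in that case $f$ satisfies (11).

Put $L(z)=1+\log(1/z)$ and $K_z=\overline{\{f>z\}}$ for $0<z<1$. By (11), $K_z\subset CL(z)B$.

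Fix $u$, and use the notation of Sections 2 and 3. Now $S=S^*+m$. Fix a small regular simplex in $u^\perp$ centred at $0$. Call the first $N-1$ pairs $(y_i,z_i)$ *good* if

* $y_1,\dots,y_n$ lie in small neighbourhoods of its respective vertices;
* the other $y_i$ with $i<N$ lie near $0$;
* the heights lie in $[c/2,c)$, with $c$ from (11).

The sizes can be chosen so that this event has probability at least $c'$ and implies $\ell(y_i,z_i)\ge c'$ for $i<N$.

Fix a good configuration and an arbitrary last pair, and put $L=L(z_N)$. Write $a\gtrsim b$ for $a\ge cL^{-C}b$, and $a\approx b$ if this holds in both directions. Note that $Q\subset CLB$ and $|m|\le CL$.

**Step 2: size of the seminorms.** We have $g_z\le1$. On $(1-1/L)e_1+\Delta/L$ we have $g_z(w)\ge\prod z_i^{w_i}\ge c$. Hence $\varphi(W)\approx|W\Delta|$.

The volume $|W\Delta|$ lies between the maximum and the sum of the volumes of the simplices spanned by columns of $W$. By Cauchy–Binet, it is comparable to the volume of the parallelepiped spanned by $\mathbf1$ and the rows of $W$. The map $(b_0,b)\mapsto b_0\mathbf1+Y^Tb$ on $\mathbb R\times u^\perp$ has singular values in $[c,CL]$. So, writing $s=s^\perp+b_0\mathbf1+Y^Tb$ with $s^\perp\perp\mathcal V$,
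$$q_F(s)\approx\operatorname{dist}(s,\mathcal V_F)\approx|s^\perp|+|P_{F'}b|.\tag{12}$$
Since $\int_{F'}(t+|v|)^{-n}dv=Ct^{-k}$, it follows that $\kappa_F(s)\approx\operatorname{dist}(s,\mathcal V)$.

**Step 3: averaging gives strong convexity.** Let $q$ be a seminorm with $q\approx\operatorname{dist}(\cdot,\mathcal W)$, where $\mathcal W$ is a proper subspace containing $\mathbf1$. Put
$$\Theta_q(s)=q(s+m)+q(s-m)-2q(s)\ge0 .$$
We claim that, for some $\rho=\rho(n,N)>0$,
$$\mathbb E\,\Theta_q(S^*+\sigma)\gtrsim\operatorname{dist}(m,\mathcal W)^2\qquad\text{whenever }|\sigma|\le\rho.\tag{13}$$

Let $P$ be the orthogonal projection onto $\mathcal W^\perp$. Every $w\in\mathcal W^\perp$ equals $P(w-w_N\mathbf1)$, and $w-w_N\mathbf1$ has last coordinate zero. So $PQ$ contains a centred ball of radius $4\rho$, however short the last side of $Q$ is.

By Brunn's concavity principle, the density of $PS^*$ is at least $2^{-N}/|PQ|\gtrsim1$ on $\frac12PQ$. It therefore suffices to bound $\int_{\rho B\cap\mathcal W^\perp}\Theta_q$ from below.

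Write $Pm=\lambda e$ with $\lambda\ge0$ and $e$ a unit vector in $\mathcal W^\perp$. Put $\tau=\min(\lambda,\rho/4)\gtrsim\lambda$. For $w\in\mathcal W^\perp\cap e^\perp$, let $\phi(t)=q(w+te)$. Second differences of a convex function increase with the step, and
$$\phi(t+\tau)+\phi(t-\tau)-2\phi(t)=\int(\tau-|t-x|)_+\,\phi''(dx).$$
Using this identity twice,
$$\begin{aligned}\int_{-\rho/2}^{\rho/2}\Theta_q(w+te)\,dt&\ge\tau^2\phi''([-\rho/4,\rho/4])\\&\ge\tau^2\,\frac{\phi(\rho/4)+\phi(-\rho/4)-2\phi(0)}{\rho/4}\\&\ge\tau^2\big(2q(e)-8q(w)/\rho\big).\end{aligned}$$
The conditions $|w|\le\rho/2$ and $q(w)\le\rho q(e)/8$ hold on a ball of radius $\gtrsim1$. Integrating over that ball proves (13).

**Step 4: the gain from one symmetrization.** For (3), put
$$h(a)=\mathbb P(\kappa_F(S^*)\le a)-\mathbb P(\kappa_F(S^*+m)\le a).$$
This is nonnegative by (R), and it vanishes for $a>CL^C$. Thus
$$\begin{aligned}\mathbb E\kappa_F(S^*)^{-k}-\mathbb E\kappa_F(S)^{-k}&=k\int_0^\infty a^{-k-1}h(a)\,da\gtrsim\int_0^\infty h(a)\,da\\&=\tfrac12\mathbb E\Theta_{\kappa_F}(S^*)\gtrsim\operatorname{dist}(m,\mathcal V)^2 .\end{aligned}$$
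Let $\alpha$ be the affine function on $u^\perp$ with $\alpha(y_i)=m_i$ for $i\le n$. The barycentric coordinates of $y_N$ are $O(L)$, so $\operatorname{dist}(m,\mathcal V)\gtrsim|m_N-\alpha(y_N)|$.

For (4), formula (6) and the symmetry of $(S^*,v)$ show that the conditional gain is a positive constant times
$$\iint\mathbb E\Theta_{q_F}(S^*+Y^Tv)\,[v]^{-n-1}\,dv\,dF .$$
Restrict to $|v|\le c/L$, and write $m=m^\perp+b_0\mathbf1+Y^Tb$. By (13) and (12), the gain is
$$\gtrsim|m^\perp|^2+\int|P_{F'}b|^2\,dF\gtrsim|m^\perp|^2+|b|^2\gtrsim|m_N-m_1|^2 .$$
In this case let $\alpha$ be the constant $m_1$.

In both cases $\alpha$ depends only on the first $N-1$ pairs. The conditional gain is always nonnegative, and its expectation is at most $\delta$ by (9). So some good configuration yields an $\alpha$ with
$$\iint L(z)^{-a}\,\ell(y,z)\,(m(y,z)-\alpha(y))^2\,dy\,dz\le C\delta,\tag{14}$$
where $a=a(n,N)$.

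**Step 5: removing $\alpha$.** The normalization gives
$$\iint\ell m\alpha=\int f(x)\langle x,u\rangle\,\alpha(P_{u^\perp}x)\,dx=0 .$$
Let $\|\alpha\|$ be the Euclidean norm of the coefficients of $\alpha$. By (11), Cauchy–Schwarz and (14),
$$c\|\alpha\|^2\le\iint\ell\alpha^2=\iint\ell\alpha(\alpha-m)\le C\sqrt\delta\,\Big(\iint L^a\ell\alpha^2\Big)^{1/2}\le C\sqrt\delta\,\|\alpha\| .$$
Hence (14) holds with $\alpha=0$ and a larger constant. Averaging over $u$ gives $\int_0^1L(z)^{-a}D(K_z)\,dz\le C\delta$. By Lemma 5 and Cauchy–Schwarz,
$$\|f-f^*\|_1=\int_0^1|K_z\triangle K_z^*|\,dz\le C\int_0^1L(z)^{(n-2)/2}D(K_z)^{1/2}\,dz\le C\sqrt\delta .$$
This proves (3) and (4). ∎

## 5. Finiteness and optimality

**Lemma 6.** In a hull model with $f$ log-concave, $\sup_E\mathbb E\,V_E(\Phi)^{-q}<\infty$ whenever $q>0$ and $N\ge\lceil4q\rceil(k+1)$.

*Proof.* For a block of $k+1$ sample points, put
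$$\zeta=\min(1,\min_iZ_i)\,|P_E\operatorname{conv}\{X_i\}|\le V_E(\Phi).$$
We have $\mathbb EZ_i^{-1/2}=2\int\sqrt f/\int f<\infty$.

The volume of the simplex is $1/k!$ times a product of $k$ successive heights. Each height is at least the distance from the new point to a hyperplane depending only on the earlier points. The one-dimensional marginal densities of $f$ are uniformly bounded, so each height has a bounded conditional moment of order $-1/2$.

Cauchy–Schwarz now gives $\mathbb E\zeta^{-1/4}\le C_f$. For $b=\lceil4q\rceil$ disjoint blocks, $V_E^{-b/4}\le\prod_j\zeta_j^{-1/4}$, and the factors are independent. ∎

**The exponent in Theorem 3 is optimal.** Let $K_0$ be the centred ball of volume one, with radius $\rho_0$. Choose a smooth function $\chi$ on the sphere with mean zero that is not a polynomial of degree at most two. Let $K_\varepsilon$ have radial function $\rho_0(1+\varepsilon\chi)^{1/n}$. For small $\varepsilon>0$, it is convex and has volume one.

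An ellipsoid near $K_0$ has the form $b+(I+M)K_0$ with $M$ symmetric. Its radial function $\rho$ satisfies
$$(\rho(\theta)/\rho_0)^n=1+n\langle b,\theta\rangle/\rho_0+n\langle M\theta,\theta\rangle+O(|b|^2+\|M\|^2).$$
By the choice of $\chi$, every ellipsoid $\mathcal E$ therefore satisfies $|K_\varepsilon\triangle\mathcal E|\ge c\varepsilon$. It remains to show that the deficit for $f=1_{K_\varepsilon}$ is $O(\varepsilon^2)$.

Write the uniform measure on $K_\varepsilon$ as $\mu_\varepsilon=\mu_0+\omega$. The signed measure $\omega$ has mass zero and total variation $O(\varepsilon)$, and it is supported within $O(\varepsilon)$ of $\partial K_0$.

Let $\bar A(x_1,\dots,x_N)$ be $A_k$ averaged over the independent uniform heights. Put $H(x)=\int\bar A(x,\cdot)\,d\mu_0^{N-1}$. Telescoping twice,
$$\int\bar A\,d(\mu_\varepsilon^N-\mu_0^N)=N\int H\,d\omega+O(\varepsilon^2).$$
Indeed, each remainder term has two factors $\omega$, and its other factors are $\mu_0$ or $\mu_\varepsilon$. Deleting the two corresponding points increases $\bar A$. For large $N$, the integral over the other points is then bounded by Lemma 6, applied to $1_{2K_0}$.

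The function $H$ is radial, and it is Lipschitz on $2K_0$. To see the latter, note that $V_E$ is uniformly Lipschitz in $x_1$ on bounded sets. So $V_E^{-n}$ has Lipschitz constant at most $C\tilde V_E^{-n-1}$, where $\tilde V_E$ is computed without the first point. This is integrable by Lemma 6.

Thus $\int H\,d\omega=O(\varepsilon^2)$. The same argument applies to $W_{n-k}$, which is itself bounded and Lipschitz. This completes Theorem 3. ∎

We shall use an elementary fact twice.

**(T)** If a continuous function $\phi$ on an interval is not convex, then there are $t,b$ and $c>0$ with $\phi(t+x)\le\phi(t)+bx-cx^2$ for all small $x$.

To prove it, choose $[t_1,t_2]$ on which $\phi$ somewhere exceeds its chord. For small $c$, the function $\phi(t)-\text{chord}(t)-c(t-t_1)(t_2-t)$ has an interior maximum, and that point works.

**Proof of Theorem 4(a).** Let $\mathcal E$ be an ellipsoid, and put $\xi(E)=|P_E\mathcal E|^{-n}$ and $t=|P_E\mathcal E^*|^{-n}$. Random polytopes increase to the underlying body as $N\to\infty$. By Lemma 6 and dominated convergence, the hypothesis gives $\int G(\xi)\,dE\le G(t)$. Affine invariance gives $\int\xi\,dE=t$.

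If $G$ is not concave, apply (T) to $-G$. There is $t$ such that $G(t+x)\ge G(t)+bx+cx^2$ for small $x$. Take $\mathcal E$ of the corresponding volume, close to a ball but not a ball. Then $\xi$ is nonconstant and uniformly close to $t$, so $\int G(\xi)\,dE>G(t)$. This is a contradiction.

Finally, a nonnegative concave function on $(0,\infty)$ is nondecreasing. ∎

## 6. Stochastic dominance

For $k=1$ the only $F$ is $\{0\}$, so (7) reads $A_1(\Phi_s)=\kappa_F(s)^{-1}$. The superlevel sets of this function are symmetric and convex. By (R) and (St), (5) holds for $n=2$. This is essentially the argument of [CFPP].

Now let $n\ge3$. Let $g$ be a template on $\mathbb R^{n+1}$, independent of $z$, whose support has nonempty interior. For an $n\times(n+1)$ matrix $M$ of full rank, let $\Phi_M$ have level sets $M\{g\ge t\}$, and put $\Psi(M)=|\Pi^\circ\Phi_M|^{-1}$.

The function $\Psi$ is continuous and positive, and $\Psi(TM)=|\det T|^{n-1}\Psi(M)$ for $T\in GL_n$. By compactness of the set of matrices with orthonormal rows,
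$$\Psi(M)\le C\det(MM^T)^{(n-1)/2}.\tag{15}$$
Define
$$M_{s,t}w=(w_1,\dots,w_{n-1},\,sw_n+tw_{n+1}),\qquad\varrho(s,t)=\Psi(M_{s,t})^{1/(n-1)} .$$
With $\varrho(0,0)=0$, this is a continuous, even, $1$-homogeneous function on $\mathbb R^2$.

**Lemma 7.** If $\varrho$ is not convex, then
$$\mathbb E|\Pi^\circ\Phi|^{-1}<\mathbb E|\Pi^\circ\Phi^*|^{-1}$$
for some injective linear image of $g$ in $\mathbb R^{2n+1}$, with $f$ the indicator of a translate of $B$. In particular, (5) fails.

*Proof.* Convexity fails on some line that misses the origin. By (T), there are linearly independent $x,y\in\mathbb R^2$ with $\varrho(x+ty)\le\varrho(x)+bt-ct^2$ for small $t$. Replacing $y$ by $y-bx/\varrho(x)$ and using homogeneity removes the linear term. After a linear change of the last two coordinates of $g$, we may therefore assume
$$\varrho(1,t)\le(1-ct^2)\,\varrho(1,0)\qquad(|t|\le t_0).\tag{16}$$

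Let $N=2n+1$, and let the $U_i$ be independent and uniform in $B$. For $\varepsilon,\eta\in(0,1)$, take $X_i=U_i+(\varepsilon/\eta)e_1$. The rearranged sample is obtained by setting $\varepsilon=0$. Put
$$D_j=X_{2j-1}-X_{2j}=U_{2j-1}-U_{2j},\qquad M=[D_1,\dots,D_{n-1},\ \eta D_n,\ \eta^2X_N].$$
Then $M=X\Lambda$ for a deterministic injective matrix $\Lambda$. Take as template $g\circ\Lambda^{-1}$ on the range of $\Lambda$, and zero elsewhere. Then $\Phi=\Phi_M$.

Let $u$ be a unit normal to $D_1,\dots,D_{n-1}$, with random sign. By rotation invariance, the variables
$$J=|D_1\wedge\dots\wedge D_{n-1}|,\qquad\xi=\langle D_n,u\rangle,\qquad\theta=\langle e_1,u\rangle$$
are independent. The variable $\xi$ has a bounded density.

With $T=[D_1,\dots,D_{n-1},\eta u]$, we have $T^{-1}M\to M_{\xi,\varepsilon\theta}$ almost surely as $\eta\to0$. Every maximal minor of $M$ is $O(\eta)$. So (15) and bounded convergence give
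$$\eta^{1-n}\,\mathbb E\Psi(M)\longrightarrow\mathbb EJ^{n-1}\cdot\mathbb E\varrho(\xi,\varepsilon\theta)^{n-1}.$$
Split according to whether $|\xi|\ge\varepsilon/t_0$. By (16),
$$\mathbb E\varrho(\xi,\varepsilon\theta)^{n-1}-\mathbb E\varrho(\xi,0)^{n-1}\le-c\varepsilon^2\,\mathbb E\big[\theta^2|\xi|^{n-3}1_{|\xi|\ge\varepsilon/t_0}\big]+C\varepsilon^n .$$
Since $n\ge3$, this is negative for small $\varepsilon$. Fix such an $\varepsilon$, and then take $\eta$ small. ∎

**Proof of Theorem 4(b).** Take $g(w)=1-\max(w_1,w_n)$ on $[0,1]^{n+1}$. For $s,t>0$, the level sets of $\Phi_{M_{s,t}}$ are boxes with sides $\tau,1,\dots,1,s\tau+t$, where $0<\tau<1$. The gauge of the polar projection body is therefore $\sum a_i|x_i|$, with
$$a_1=\frac s2+t,\qquad a_2=\dots=a_{n-1}=\frac s3+\frac t2,\qquad a_n=\frac12 .$$
So $\varrho$ is a constant multiple of
$$(s/2+t)^{1/(n-1)}\,(s/3+t/2)^{(n-2)/(n-1)}.$$
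This is concave and not linear on the positive quadrant, hence not convex. Lemma 7 applies. ∎

**Proof of Theorem 4(c).** Put $d=n-1$, $r=\lfloor d/4\rfloor$ and $\Omega=[0,1]^d$. On $\Omega$, consider the concave function
$$h(x)=\frac{r+1}2\Big(\min_{i\le r}x_i+\min_{r<j\le2r}x_j\Big),$$
which has mean one. Let $g$ be the indicator of the polytope $\{(x,a,b):x\in\Omega,\ |a|\le1,\ |b|\le h(x)\}$. For $s,t\ge0$, its image under $M_{s,t}$ is
$$K_{s,t}=\{(x,y):x\in\Omega,\ |y|\le s+th(x)\}.$$

Let $w=(w',w'')\in\mathbb R^{2r}\times\mathbb R^{d-2r}$, and let $\mathbf n$ be the outer normal of $\Omega$. Cauchy's projection formula gives
$$\begin{aligned}\|(w,0)\|_{\Pi^\circ K_{s,t}}&=t\int_\Omega|\partial_wh|+\int_{\partial\Omega}(s+th)\,|\langle w,\mathbf n\rangle|\\&=2\big(s|w'|_1+t\mathcal N(w')+(s+t)|w''|_1\big),\end{aligned}$$
where
$$\mathcal N(w')=\frac{r+1}4\bigg[\frac1{r^2}\sum_{i\le r<j\le2r}|w_i+w_j|+\Big(\frac1r+\frac2{r+1}\Big)|w'|_1\bigg].$$
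Here we used that the minimum of $j$ independent uniform variables has mean $1/(j+1)$.

Let $\sigma$ be the uniform probability measure on the $\ell_1$ unit sphere of $\mathbb R^{2r}$. For a norm $q$ on $\mathbb R^{2r}$, put
$$\beta(q)=\Big(\int q^{-2r}d\sigma\Big)^{-1/(2r)} .$$
By the reverse Minkowski inequality, $\beta$ is superadditive. By Jensen's inequality, $\beta(q)\le\int q\,d\sigma$.

Let $w'$ have independent coordinates with density $e^{-|x|}/2$. Then $w'/|w'|_1$ has law $\sigma$ and is independent of $|w'|_1$. Also $\mathbb E|w'|_1=2r$ and $\mathbb E|w_i+w_j|=3/2$. Hence
$$\beta_0:=\beta(\mathcal N)\le\frac{\mathbb E\mathcal N(w')}{2r}=\frac{15r+7}{16r}.\tag{17}$$

The section $\Sigma=\Pi^\circ K_{s,t}\cap e_n^\perp$ has volume
$$|\Sigma|=\frac1{d!}\int_{\mathbb R^d}e^{-\|(w,0)\|}dw=\frac{R(s,t)^{-d}}{d!},$$
where
$$R(s,t)=\beta(s|\cdot|_1+t\mathcal N)^\lambda\,(s+t)^{1-\lambda},\qquad\lambda=2r/d .$$
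The body $\Pi^\circ K_{s,t}$ is symmetric about both the origin and $e_n^\perp$, and $e_n$ has gauge $|\Omega|=1$. So the body lies between $\operatorname{conv}(\Sigma,\pm e_n)$ and $\Sigma\times[-1,1]$. With $c_d=(d!/2)^{1/d}$, this gives
$$c_dR\le\varrho\le n^{1/d}c_dR .$$

If $\varrho$ were convex, comparing $(\frac12,\frac12)$ with $(1,0)$ and $(0,1)$ would give
$$\Big(\frac{1+\beta_0}2\Big)^\lambda\le R(\tfrac12,\tfrac12)\le n^{1/d}\,\frac{1+\beta_0^\lambda}2 .$$
Suppose this held for infinitely many $n$. We have $\lambda\to1/2$ and $n^{1/d}\to1$. By (17), along a subsequence $\beta_0\to b\in[0,15/16]$. In the limit,
$$\sqrt{\frac{1+b}2}\le\frac{1+\sqrt b}2,$$
which contradicts strict concavity of the square root.

So $\varrho$ is not convex for any large $n$, and Lemma 7 provides the polytope $\mathcal C\subset\mathbb R^{2n+1}$. ∎

The strict inequality of Lemma 7 persists if $\mathcal C$ is slightly thickened. Translating $\mathcal C$ only translates $X\mathcal C$. So $\mathcal C$ may be taken full-dimensional and inside the positive orthant, which meets the hypotheses of both [PPT] and the $M$-sum model of [MS1].
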